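\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{fullpage}
\usepackage[compact]{titlesec}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\tow}{tow}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sse}{\subseteq}

\title{Hardness of Approximation for Adaptive Stochastic Load Balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In stochastic load balancing on $m$ unrelated machines, jobs with independent random sizes are placed adaptively so as to minimize the expected makespan. We prove that this problem has no constant-factor approximation algorithm, and is hard to approximate within $\Omega(\log^* m)$, unless $\mathrm{NP}\sse\mathrm{BPP}$. The same holds for non-preemptive stochastic scheduling with the makespan objective.
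\end{abstract}

\section{Introduction}
An instance of {\em stochastic load balancing on unrelated machines} has $m$ machines and $n$ jobs. The size of job $j$ on machine $i$ is a random variable $X_{ij}\ge 0$ whose finitely supported distribution is listed in the input. Different jobs are independent. The jobs are placed one at a time, in an order of our choice. A placement is irrevocable, and $X_{ij}$ is revealed as soon as $j$ is placed on $i$. We want to minimize the expected {\em makespan}, that is, the expectation of the largest machine load.

An {\em adaptive} policy may use all sizes revealed so far to choose the next job and its machine. We write $\OPT$ for the least expected makespan of such a policy. An $\alpha$-approximation algorithm makes these choices in randomized polynomial time and has expected makespan at most $\alpha\cdot\OPT$. A {\em non-adaptive} policy fixes the whole assignment in advance.

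Three restrictions of the problem each admit a constant factor. For deterministic sizes there is a $2$-approximation~\cite{LST90}. For identical machines list scheduling is a $2$-approximation~\cite{G69}, and Eberle et al.~\cite{EGMMZ25} obtained a constant for related machines. The best non-adaptive policy can also be approximated within a constant, on identical~\cite{KRT00} and on unrelated machines~\cite{GKNS21}.

For the general problem there is an $O(\log m/\log\log m)$-approximation~\cite{EGMMZ25}. It is non-adaptive, and no non-adaptive policy has a better guarantee~\cite{GKNS21}. What adaptive algorithms can achieve on unrelated machines is singled out as open in~\cite{AGIOS26}. In particular, it was not known whether the constant factor extends to this case. To our knowledge, the only hardness of approximation was that inherited from the deterministic problem ($3/2$ in~\cite{LST90}), which can never exceed $2$.

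We answer the constant-factor question in the negative.
\begin{theorem}\label{thm:main}
There is a constant $c_0>0$ such that, unless $\mathrm{NP}\sse\mathrm{BPP}$, no algorithm for stochastic load balancing on unrelated machines has approximation ratio $c_0\log^* m$ for all large $m$. In particular, no constant ratio is achievable.
\end{theorem}
Estimating the value $\OPT$ is equally hard. For every fixed $K$, the proof shows that distinguishing $\OPT\le 2$ from $\OPT\ge K/2$ is NP-hard under randomized reductions, even if all sizes lie in $\{0,1,K\}$.

Our argument has some resemblance to the analysis of stochastic $k$-TSP by Ene, Nagarajan and Saket~\cite{ENS17}. They charge a policy a rapidly growing price for each phase, weighted by the probability of reaching that phase. They tie the decay of these probabilities to a deterministic problem, by conditioning a decision tree on what has been observed and using the independence of everything else. Their conclusion is that solving the deterministic problem many times per phase {\em suffices}. We build instances on which it is {\em necessary}.

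Forcing one more unit of load in each of a sequence of ever sparser layers is familiar from the lower bound for balanced allocations~\cite{ABKU99} and from hardness results for congestion~\cite{CN06}. A layered construction also gives the $\log^*$ hardness of asymmetric $k$-center~\cite{CGHKKKN05}. The additional difficulty here is that the policy chooses the order of the jobs, so it may try to see the late layers before it commits to the early ones.

\section{The Reduction}
We reduce from the deterministic problem of finding disjoint hitting sets for $K$ set systems. The following gap version is proved in Section~\ref{sec:hitting}.

\begin{lemma}\label{lem:hitting}
Given a 3SAT formula of size $\nu$ and an integer $2\le K\le\log^*\nu$, one can construct in polynomial time a set $U$, an integer $q\le\exp\exp(K^{O(1)})$, and samplers for distributions $\cD_1,\dots,\cD_K$ on subsets of $U$, with the following properties.
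\begin{enumerate}
\item[(a)] A set $C\sim\cD_s$ has at most $q$ elements, and $\Pr[x\in C]\le q/|U|$ for each $x\in U$.
\item[(b)] If the formula is satisfiable, there are pairwise disjoint $U_1,\dots,U_K\sse U$ such that $U_s$ meets every set in the support of $\cD_s$.
\item[(c)] If the formula is unsatisfiable and $U=I_1\cup\dots\cup I_K$, then $\Pr_{C\sim\cD_s}[C\sse I_s]\ge 1/q$ for some $s$.
\end{enumerate}
\end{lemma}

Our jobs come in {\em bundles} of independent, identically distributed copies. Each bundle has a {\em ladder}, which is a sequence of machine sets called {\em rungs}. A job placed on its ladder usually has size $0$, but it may have size $1$ (a {\em hit}) or size $K$ (a {\em crash}). Higher rungs have a much smaller hit probability and a much larger crash probability. The crash probability acts as a price: a good policy can let only a tiny fraction of the bundles climb past any rung. Some bundles are so unlucky that they must climb, and the only affordable way to find them is to suffer their hits.

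The rungs are divided into $K$ {\em phases}, and those of phase $s$ are built from samples of $\cD_s$. Disjoint hitting sets keep the hits of different phases on different machines. Without them, the hits pile up. It is important that each phase has very many rungs; Example~1 below illustrates the reason.

\paragraph{Parameters.} Let $b:=qK$, $A:=(10q)^{4K}$, $d_0:=0$ and $\rho_0:=1$. Once $\rho_{d_s}$ is defined, put
$$f_s:=\frac{\rho_{d_s}}{2\cdot 4^s}\qquad\mbox{and}\qquad \epsilon_s:=\frac{f_s}{3K}.$$
For $s=1,\dots,K$ in turn, define
$$\eta_s:=\frac{\epsilon_{s-1}^{\,q}}{qK},\qquad R_s:=\left\lceil\frac{80}{\eta_sf_{s-1}}\right\rceil,\qquad d_s:=d_{s-1}+R_s.$$
Phase $s$ consists of the rungs $\Lambda_s:=\{d_{s-1}+1,\dots,d_s\}$. For $\ell\in\Lambda_s$ in increasing order, define
\begin{equation}\label{eq:par}
c_{\ell+1}:=\frac{A\,2^\ell}{\rho_{\ell-1}},\qquad \theta_\ell:=\frac1{A\,8^\ell R_s\,c_{\ell+1}},\qquad \rho_\ell:=\rho_{\ell-1}\cdot(\theta_\ell/2)^b.
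\end{equation}
Here $c_\ell$ is the price of rung $\ell$ and $\theta_\ell$ is its hit rate. The number $\rho_\ell$ will be the probability of an event that forces a bundle past rung $\ell$. Finally let $R:=d_K$, $c_1:=0$, $\theta_{R+1}:=0$, and
$$w_\ell:=2^{R+1-\ell},\qquad J:=(b+1)2^{R+1},\qquad M:=\lceil AR^3/f_K\rceil,\qquad \Lambda:=\Lambda_1\times\dots\times\Lambda_K.$$
We write $\Gamma:=U\times\Lambda$ and $N:=M|\Gamma|$. The machines and ladders are generated by Algorithm~\ref{alg:red}, in which all random choices are independent.

\begin{algorithm}[h!]\caption{Construction of the instance\label{alg:red}}
\begin{algorithmic}[1]
\STATE for each $(x,\lambda)\in\Gamma$ create a {\em group} of $M$ {\em regular} machines.
\STATE create $NJ$ {\em exit} machines.
\FOR{$u=1,\dots,N$}
\FOR{each phase $s$ and each $\ell\in\Lambda_s$}
\STATE draw $C\sim\cD_s$, and draw $\lambda\in\Lambda$ uniformly subject to $\lambda_s=\ell$.
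\STATE let rung $S_{u,\ell}$ consist of one uniformly random machine from each group $(x,\lambda)$, $x\in C$.
\ENDFOR
\STATE let rung $S_{u,R+1}$ be the set of exit machines.
\STATE if $S_{u,1},\dots,S_{u,R}$ are pairwise disjoint, create bundle $u$ with $J$ jobs.
\ENDFOR
\end{algorithmic}
\end{algorithm}

The size of a job of bundle $u$ on a machine of $S_{u,\ell}$ is determined by two independent bits, with
$$\Pr[\mbox{hit bit is set}]=\frac{\theta_\ell}{w_\ell}\qquad\mbox{and}\qquad\Pr[\mbox{crash bit is set}]=\frac{c_\ell}{Nw_\ell}.$$
These are valid probabilities, since $\theta_\ell\le1$ and $c_\ell\le c_{R+1}\le1/\rho_R\le N$. The size is $K$ if the crash bit is set, and equals the hit bit otherwise. On every machine outside its ladder, the job has size $K$. By Lemma~\ref{lem:hitting}(a), for every $\ell\in\Lambda_s$ and every regular machine $i$,
\begin{equation}\label{eq:marg}
|S_{u,\ell}|\le q\qquad\mbox{and}\qquad\Pr[i\in S_{u,\ell}]\le\frac q{|U|}\cdot\frac{R_s}{|\Lambda|}\cdot\frac1M=\frac{qR_s}N.
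\end{equation}

Call a run of a policy {\em safe} if it places all jobs with makespan less than $K$. The analysis rests on two lemmas.

\begin{lemma}\label{lem:yes}
If the formula is satisfiable, then with probability at least $0.9$ the instance has $\OPT\le2$.
\end{lemma}

\begin{lemma}\label{lem:no}
If the formula is unsatisfiable, then with probability at least $0.9$ the instance is such that every policy has a safe run with probability at most $1/2$. In that case $\OPT\ge K/2$.
\end{lemma}

We first deduce the theorem from them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
To bound the parameters, fix a phase $s$ and let $z:=\max\{A,d_{s-1},1/f_{s-1}\}$. Then $R_s\le z^{2q+2}$, so $d_s\le y:=2^{z^2+1}$. Write $x_\ell:=\log_2(1/\rho_\ell)$. For $\ell\in\Lambda_s$, \eqref{eq:par} gives
$$x_\ell=(b+1)x_{\ell-1}+b\log_2(2A^216^\ell R_s)\le(b+1)x_{\ell-1}+8by.$$
Thus $x_\ell+8y$ grows by a factor of at most $b+1$ per rung, and $x_{d_s}\le9y(b+1)^y$. So each phase increases $z$ by a bounded number of exponentiations. It follows that $J$, $M$ and $|\Lambda|$ are at most $\tow(\kappa K)$ for an absolute integer constant $\kappa\ge1$, where $\tow(h)$ is a tower of twos of height $h$. The numbers $c_{\ell+1}$ and $1/\theta_\ell$ in~\eqref{eq:par} are integers and obey the same bound.

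Take $K:=\lfloor\log^*\nu/(2\kappa)\rfloor$. For large $\nu$ we have $\tow(\kappa K)\le\nu$, so the reduction takes polynomial time. Also $m\to\infty$ and $\log^*m\le\log^*\nu+1$. With $c_0:=1/(48\kappa)$ we get $c_0\log^*m\le K/12$ for large $\nu$.

Given an algorithm of ratio $c_0\log^*m$, construct the instance, simulate one run, and accept if it is safe. On an instance with $\OPT\le3$, the run is safe with probability at least $3/4$ by Markov's inequality. So a satisfiable formula is accepted with probability at least $0.9\cdot0.75=0.675$. An unsatisfiable one is accepted with probability at most $0.1+0.9\cdot0.5=0.55$. Repeating the experiment puts 3SAT in BPP.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:yes}]
Take $U_1,\dots,U_K$ from Lemma~\ref{lem:hitting}(b). In each rung $S_{u,\ell}$ with $\ell\in\Lambda_s$, {\em designate} one machine whose group $(x,\lambda)$ has $x\in U_s$. The sets $U_s$ are disjoint, so this machine determines $s$, and hence it determines $\ell=\lambda_s$. Thus all bundles that designate a given machine do so on the same rung $\ell$.

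The policy takes the jobs in any order. It places a job on the lowest designated machine of its ladder that has load zero. If there is none, it uses an exit machine of load zero. No machine receives two jobs of positive size. So the makespan is always at most $K$, and it is at most $1$ if no crash occurs.

To bound the probability of a crash, stop the run at the first one. Let $\Pi_\ell$ be the number of ordered pairs of bundles $(u,u')$, possibly equal, with $S_{u,\ell}\cap S_{u',\ell}\ne\emptyset$. Bundle $u$ uses rung $\ell+1$ only if its designated machine on rung $\ell$ has been hit. That hit comes from one of the $J$ jobs of some $u'$ for which $(u,u')$ is such a pair. So the expected number of jobs placed on rung $\ell+1$ is at most $J\cdot\Pi_\ell\cdot J\theta_\ell/w_\ell$. As $c_1=0$, the probability of a crash is at most
$$Z:=\sum_{\ell=1}^R\frac{J^2}{w_\ell w_{\ell+1}}\cdot c_{\ell+1}\theta_\ell\cdot\frac{\Pi_\ell}N.$$
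Now average over the construction. For $\ell\in\Lambda_s$, \eqref{eq:marg} gives $\E[\Pi_\ell]\le N+q^2R_sN\le2q^2R_sN$. Moreover $J^2/(w_\ell w_{\ell+1})\le8b^24^\ell$ and $c_{\ell+1}\theta_\ell=1/(A8^\ell R_s)$. Therefore $\E[Z]\le16b^2q^2/A\le1/(10K)$. With probability at least $0.9$ we have $Z\le1/K$, and then the expected makespan is at most $1+KZ\le2$.
\end{proof}

\medskip\noindent
The proof of Lemma~\ref{lem:no} has three ingredients. Lemma~\ref{lem:good} says that any set of machines containing a noticeable fraction of the possible rungs contains a rung of almost every ladder. Lemma~\ref{lem:pass} says that unlucky bundles must climb. Lemma~\ref{lem:skip} uses the prices to show that nearly all of them leave a hit on every rung on the way. We then condition on the history phase by phase, and extract from a safe run a cover of $U$ that contradicts Lemma~\ref{lem:hitting}(c).

Call a set $W$ of regular machines {\em $s$-large} if $\frac1{R_s}\sum_{\ell\in\Lambda_s}\Pr[S_\ell\sse W]\ge\eta_s$, where $S_\ell$ is a fresh sample of rung $\ell$ as in Algorithm~\ref{alg:red}. Call the instance {\em good} if it has at least $N/2$ bundles and, for every phase $s$ and every $s$-large $W$, at most $f_{s-1}N/40$ bundles have no phase-$s$ rung contained in $W$.

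\begin{lemma}\label{lem:good}
The instance is good with probability at least $0.9$.
\end{lemma}
\begin{proof}
By~\eqref{eq:marg}, two given rungs of a ladder intersect with probability at most $q^2R/N$. So the expected number of ladders that yield no bundle is at most $q^2R^3$. Since $N\ge AR^3$, their number exceeds $N/2$ with probability at most $2q^2/A$.

Fix an $s$-large $W$. A ladder has no phase-$s$ rung contained in $W$ with probability at most $e^{-\eta_sR_s}$. This happens to all ladders in a given set of more than $f_{s-1}N/40$ with probability at most $e^{-2N}$, by the choice of $R_s$. There are at most $K\cdot2^N\cdot2^N$ choices for $s$, $W$ and the set of ladders. The total failure probability is at most $2q^2/A+K(4/e^2)^N\le0.1$.
\end{proof}

From now on, fix a good instance and a policy. We may assume that the policy is deterministic, and we stop it as soon as some load reaches $K$.

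We generate the sizes as follows. For each bundle $u$ and rung $\ell$, prepare a {\em tape} of $J$ independent cells, each holding a hit bit and a crash bit. The $t$-th job of $u$ to be placed on rung $\ell$ reads the $t$-th cell. The jobs of a bundle are identically distributed on all machines of a rung, so the run has the correct distribution. Divide the tape into {\em segments} of $w_\ell$ cells. We use three notions.
\begin{itemize}
\item Rung $\ell\le R$ of $u$ is {\em blocked} if each of the segments $2,\dots,b+1$ of its tape has a set hit bit, and an additional independent coin shows heads. A segment has a set hit bit with probability at least $1-e^{-\theta_\ell}\ge\theta_\ell/2$. We choose the bias of the coin so that the rung is blocked with probability exactly $(\theta_\ell/2)^b=\rho_\ell/\rho_{\ell-1}$.
\item Bundle $u$ {\em passes} $\ell\in\{0,\dots,R\}$ at the first step at which, for some $k>\ell$, it has $w_k$ jobs on rung $k$. Up to and including that step, only first segments of its tapes above $\ell$ have been read. These play no part in whether a rung is blocked.
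\item Bundle $u$ {\em skips} $\ell\in\{1,\dots,R\}$ if it passes $\ell$ without an earlier hit by one of its jobs on rung $\ell$.
\end{itemize}

\begin{lemma}\label{lem:pass}
In a safe run, every bundle whose rungs $1,\dots,d$ are blocked passes $d$.
\end{lemma}
\begin{proof}
In a safe run all jobs are placed on their ladders. A blocked rung $\ell$ receives fewer than $(b+1)w_\ell$ jobs of the bundle, since otherwise its at most $q$ machines would share $b=qK$ hits. If the bundle did not pass $d$, each rung $\ell>d$ would receive fewer than $w_\ell$ of its jobs. The total would be less than $(b+1)\sum_{\ell=1}^{R+1}w_\ell<J$.
\end{proof}

\begin{lemma}\label{lem:skip}
For every $d\le R$, the expected number of bundles that have rungs $1,\dots,d$ blocked and skip at least one of them is at most $\rho_dN/A$.
\end{lemma}
\begin{proof}
The run has at most one crash, and each crash bit is independent of the decision to read it. So the sum of the crash probabilities of all placements has expectation at most $1$. A bundle that passes $\ell$ contributes at least $w_k\cdot c_k/(Nw_k)\ge c_{\ell+1}/N$ to this sum, for some $k>\ell$. Hence
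\begin{equation}\label{eq:price}
\sum_u\Pr[u\mbox{ skips }\ell]\;\le\;\sum_u\Pr[u\mbox{ passes }\ell]\;\le\;\frac N{c_{\ell+1}}.
\end{equation}

Next we show that, for each $u$ and $\ell\le d$,
\begin{equation}\label{eq:blind}
\Pr[u\mbox{ skips }\ell\mbox{, and its rungs }\ell,\dots,d\mbox{ are blocked}]\;\le\;\Pr[u\mbox{ skips }\ell]\cdot\frac{\rho_d}{\rho_{\ell-1}}.
\end{equation}
Condition on everything except (i) the hit bits and the coin of tape $(u,\ell)$, and (ii) the coins and the cells beyond the first segments of the tapes $(u,k)$ with $k>\ell$. Simulate the policy with all hit bits in (i) equal to zero, until $u$ passes $\ell$ or the run ends. The simulation reads nothing in (ii), so it is determined by the conditioning.

A real run in which $u$ skips $\ell$ agrees with the simulation up to the skip. So if $u$ does not pass $\ell$ in the simulation, a skip is impossible. Otherwise, let $t$ be the number of cells that the simulation reads from tape $(u,\ell)$. Then $u$ skips $\ell$ if and only if the first $t$ hit bits of that tape are zero. Conditioning on this event cannot increase the probability that rung $\ell$ is blocked, and it leaves (ii) independent of (i) with its original distribution. This proves~\eqref{eq:blind}.

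By~\eqref{eq:price}, \eqref{eq:blind} and~\eqref{eq:par}, the expectation in the lemma is at most
\[\sum_{\ell=1}^d\frac N{c_{\ell+1}}\cdot\frac{\rho_d}{\rho_{\ell-1}}\;=\;\frac{\rho_dN}A\sum_{\ell=1}^d2^{-\ell}\;\le\;\frac{\rho_dN}A.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:no}]
We define times $T_s$, sets of bundles $F_s$ and sets of machines $W_s$. Let $T_0:=0$, let $F_0$ contain all bundles, and let $W_0$ contain all regular machines. For $s\ge1$ with $T_{s-1}$ finite:
\begin{itemize}
\item $G_s$ is the set of bundles in $F_{s-1}$ whose phase-$s$ rungs are all blocked.
\item $T_s$ is the first time, not before $T_{s-1}$, by which $\lfloor|G_s|/2\rfloor$ bundles of $G_s$ have passed $d_s$. We call these bundles {\em early}. If there is no such time, then $T_s,\dots,T_K$ are infinite.
\item $F_s$ consists of the other $\lceil|G_s|/2\rceil$ bundles of $G_s$.
\item $W_s$ is the set of machines in $W_{s-1}$ that have received a hit through a phase-$s$ rung by time $T_s$.
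\end{itemize}
By induction, the bundles in $G_s$ have rungs $1,\dots,d_s$ blocked, and those in $F_s$ have not passed $d_s$ at time $T_s$. Each placement belongs to only one rung, so the machines in $W_s$ have load at least $s$.

Let $H_s\sse\Gamma$ be the set of groups with at least $\epsilon_sM$ machines in $W_s$. For $I\sse\Gamma$, write $W_s[I]$ for the set of machines of $W_s$ whose group is in $I$. Call $I$ {\em $s$-dense} if
$$\Pr\big[C\times\{\lambda\}\sse I\big]\ge\frac1{qK},\qquad\mbox{for independent }C\sim\cD_s\mbox{ and uniform }\lambda\in\Lambda.$$
A rung with a uniformly random index in $\Lambda_s$ is generated from exactly such a pair $(C,\lambda)$. If $C\times\{\lambda\}\sse H_{s-1}$, then each of its at most $q$ machines falls in $W_{s-1}$ independently with probability at least $\epsilon_{s-1}$. By the definition of $\eta_s$,
\begin{equation}\label{eq:large}
\mbox{if $I\sse H_{s-1}$ is $s$-dense, then $W_{s-1}[I]$ is $s$-large.}
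\end{equation}

Say that phase $s$ is {\em reached} if $T_{s-1}$ is finite and $|F_{s-1}|\ge f_{s-1}N$. In that case put $g_s:=|F_{s-1}|\cdot\rho_{d_s}/\rho_{d_{s-1}}$, and note that
\begin{equation}\label{eq:g}
g_s\;\ge\;4f_sN\;\ge\;4A|\Gamma|.
\end{equation}
Say that phase $s$ is {\em atypical} if it is reached and one of the following fails:
\begin{enumerate}
\item[(T1)] $|G_s|\ge g_s/2$.
\item[(T2)] For each $s$-dense $I\sse H_{s-1}$, at most $g_s/20$ bundles of $G_s$ have no phase-$s$ rung contained in $W_{s-1}[I]$.
\item[(T3)] At most $g_s/20$ bundles of $G_s$ skip a rung of phase $s$.
\end{enumerate}

\begin{claim}\label{cl:typical}
Each phase is atypical with probability at most $1/(2K)$.
\end{claim}
\begin{proof}
A {\em state} records which of the rungs $1,\dots,d_{s-1}$ are blocked, for every bundle, together with the placements made and cells read up to time $T_{s-1}$. Fix a state in which phase $s$ is reached. The recorded data determine $T_1,\dots,T_{s-1}$ and the sets $F_{s-1}$, $W_{s-1}$ and $H_{s-1}$. So this state occurs exactly when the recorded blocking indicators and the recorded cells take their recorded values.

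A bundle in $F_{s-1}$ has not passed $d_{s-1}$, so only first segments of its phase-$s$ tapes appear in the record. Conditioned on the state, the bundles of $F_{s-1}$ therefore join $G_s$ independently, each with probability $\rho_{d_s}/\rho_{d_{s-1}}$. By a Chernoff bound, (T1) fails with conditional probability at most $e^{-g_s/8}$.

Fix an $s$-dense $I\sse H_{s-1}$. By~\eqref{eq:large} and the goodness of the instance, at most $f_{s-1}N/40\le|F_{s-1}|/40$ bundles have no phase-$s$ rung contained in $W_{s-1}[I]$. These bundles are determined by the state and $I$, and the expected number of them in $G_s$ is at most $g_s/40$. Their number exceeds $g_s/20$ with probability at most $e^{-g_s/120}$. By a union bound over $I$ and~\eqref{eq:g}, (T1) or (T2) fails with conditional probability at most
$$e^{-g_s/8}+2^{|\Gamma|}e^{-g_s/120}\;\le\;4e^{-A/30}\;\le\;\frac1{4K}.$$

For (T3) we do not condition. If phase $s$ is reached and (T3) fails, then by~\eqref{eq:g} more than $f_sN/5$ bundles have rungs $1,\dots,d_s$ blocked and skip one of them. By Lemma~\ref{lem:skip} and Markov's inequality, this has probability at most $5\rho_{d_s}/(Af_s)=10\cdot4^s/A\le1/(4K)$.
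\end{proof}

\begin{claim}\label{cl:progress}
Suppose that the run is safe and no phase is atypical. Then for every $s=1,\dots,K$, the time $T_s$ is finite and $H_s$ meets every $s$-dense subset of $H_{s-1}$.
\end{claim}
\begin{proof}
Phase $1$ is reached because the instance is good. Suppose that phase $s$ is reached. By Lemma~\ref{lem:pass}, every bundle of $G_s$ passes $d_s$, so $T_s$ is finite. By (T1) and~\eqref{eq:g}, $|F_s|\ge g_s/4\ge f_sN$. Hence all phases are reached, and each satisfies (T1)--(T3).

Let $I\sse H_{s-1}$ be $s$-dense. By (T1) there are at least $g_s/4-1/2\ge g_s/5$ early bundles. By (T2) and (T3), at least $g_s/10$ of them have a phase-$s$ rung contained in $W_{s-1}[I]$ and do not skip it. Each of these has passed that rung by time $T_s$, so one of its jobs has by then hit a machine of the rung. That machine lies in $W_s[I]$. No machine is hit $K$ times in a safe run, and so
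$$|W_s[I]|\;\ge\;\frac{g_s}{10K}\;\ge\;\frac{2f_sN}{5K}\;>\;\epsilon_sM|\Gamma|.$$
Thus some group of $I$ has at least $\epsilon_sM$ machines in $W_s$.
\end{proof}

Suppose now that the formula is unsatisfiable, and that some safe run has no atypical phase. We have $H_0=\Gamma$. We also have $H_K=\emptyset$, because a machine in $W_K$ would have load at least $K$. So the sets $I_s:=H_{s-1}\setminus H_s$ cover $\Gamma$. For each $\lambda\in\Lambda$, Lemma~\ref{lem:hitting}(c) gives an $s$ with $\Pr_{C\sim\cD_s}[C\times\{\lambda\}\sse I_s]\ge1/q$. One value of $s$ occurs for at least a $1/K$ fraction of the $\lambda$, and the corresponding $I_s$ is $s$-dense. This set is contained in $H_{s-1}$ and disjoint from $H_s$, contrary to Claim~\ref{cl:progress}.

Every safe run therefore has an atypical phase. By Claim~\ref{cl:typical}, the run is safe with probability at most $1/2$. Together with Lemma~\ref{lem:good}, this proves the lemma.
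\end{proof}

\smallskip
{\sc Example 1.} The freedom to order the jobs can defeat a layered argument. Let the jobs be the edges of a graph on the machines. A job must go to one of its endpoints, and has the same random size in $\{0,1\}$ on both. When edges of the complete graph arrive at random, layering forces load $\Omega(\log\log m)$~\cite{ABKU99}. An adaptive policy, however, can {\em clear} a machine by placing all remaining edges at it on their other endpoints. Suppose that it clears the machines one by one, always preferring one that has been hit. A second hit on a machine would close a cycle of edges of size $1$. So the makespan is at most $1$ whenever those edges form a forest.

This policy succeeds by serving first the few jobs that a hit endangers. Our long phases remove that option: in a good instance, an $s$-large set of loaded machines endangers almost every bundle at once.

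\subsection{Real-Time Scheduling and Prescribed Orders}
In the classical model of stochastic scheduling~\cite{MRW84}, jobs run over time without preemption, and a size becomes known only when the job completes. The objective $\E[C_{\max}]$ is the expected time at which the last job completes. In another natural variant, sizes are revealed on placement but the order of the jobs is prescribed in the input. In each case the benchmark is the best policy in the same model.

\begin{corollary}
Theorem~\ref{thm:main} also holds for minimizing $\E[C_{\max}]$ in non-preemptive stochastic scheduling on unrelated machines, and for stochastic load balancing with a prescribed order.
\end{corollary}
\begin{proof}
A policy in either model can be simulated by an adaptive policy whose makespan is no larger, so Lemma~\ref{lem:no} applies. The policy of Lemma~\ref{lem:yes} works for any order. To run it in real time, start the $n$ jobs at times $0,\frac1n,\dots,\frac{n-1}n$. At each of these times, earlier jobs of size $0$ have completed and all other earlier jobs are still running. So a machine has load zero exactly when it is idle, which is all that the policy needs to know. This gives $\E[C_{\max}]\le3$, and the proof of Theorem~\ref{thm:main} used only that bound.
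\end{proof}

\section{Hardness of Finding Disjoint Hitting Sets}\label{sec:hitting}
This section proves Lemma~\ref{lem:hitting}. Related gaps are known for the domatic number~\cite{FHKS02} and for rainbow colorings of hypergraphs~\cite{GL18}. We need $K$ to grow with the input, but we can tolerate a very large $q$, and this permits a short proof. It uses the complementary-sets gadget of Lund and Yannakakis~\cite{LY94}.

\begin{definition}[Label Cover]
An instance consists of a bipartite graph $(V,V',E)$, alphabets $\Sigma$ and $\Sigma'$, and a map $\phi_{vw}:\Sigma\to\Sigma'$ for each edge $(v,w)$. A labeling gives each $v\in V$ a label in $\Sigma$ and each $w\in V'$ a label in $\Sigma'$. It satisfies $(v,w)$ if $\phi_{vw}$ sends the label of $v$ to that of $w$. The value of the instance is the largest fraction of edges satisfied by a labeling.
\end{definition}

\begin{theorem}[\cite{MR10}; see also~\cite{M15}]\label{thm:MR}
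There is a constant $\gamma>0$ such that, for every $\delta\ge\nu^{-\gamma}$, a 3SAT formula of size $\nu$ can be reduced to Label Cover on a biregular graph of size $\mathrm{poly}(\nu,1/\delta)$ with alphabets of size $\exp(\mathrm{poly}(1/\delta))$, in time polynomial in these sizes. The value is $1$ if the formula is satisfiable, and at most $\delta$ otherwise.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:hitting}]
Apply Theorem~\ref{thm:MR} with $\delta:=1/(2K^4)$. By duplicating labels we may assume that $|\Sigma|\ge K$. Let $U$ consist of all tuples $(v,a_1,\dots,a_K)$ with $v\in V$ and with $a_1,\dots,a_K\in\Sigma$ distinct. Let $D_s(v,a)$ be the set of tuples that begin with $v$ and have $a_s=a$. A set $C\sim\cD_s$ is generated as follows.
\begin{enumerate}
\item Choose a uniform edge $(v,w)$, a uniform edge $(v',w)$ at $w$, and a uniform subset $Y\sse\Sigma'$.
\item For each $a\in\Sigma$ with $\phi_{vw}(a)\in Y$, add a uniform element of $D_s(v,a)$ to $C$.
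\item For each $a\in\Sigma$ with $\phi_{v'w}(a)\notin Y$, add a uniform element of $D_s(v',a)$ to $C$.
\end{enumerate}
Set $q:=2K^2\,4^K\,|\Sigma|^{2K|\Sigma|}$, which is at most $\exp\exp(K^{O(1)})$. Since $K\le\log^*\nu$, the construction takes polynomial time.

For (a), we have $|C|\le2|\Sigma|\le q$. Both $v$ and $v'$ are uniform in $V$, so $\Pr[x\in C]\le2/|V|\le2|\Sigma|^K/|U|\le q/|U|$.

For (b), let $a^*$ be a labeling that satisfies every edge, and put $U_s:=\bigcup_{v\in V}D_s(v,a^*(v))$. These sets are disjoint because the labels in a tuple are distinct. If $a^*(w)\in Y$, then step~2 adds an element of $U_s$. Otherwise step~3 does.

For (c), let $U=I_1\cup\dots\cup I_K$ and define the lists
$$L_s(v):=\{a\in\Sigma\;:\;D_s(v,a)\cap I_s=\emptyset\}.$$
If all $K$ lists of some $v$ had at least $K$ labels, we could choose distinct $a_s\in L_s(v)$, and the tuple $(v,a_1,\dots,a_K)$ would lie in no $I_s$. So there is an $s$ such that $|L_s(v)|<K$ for at least a $1/K$ fraction of the vertices $v\in V$. Fix this $s$ and call these vertices {\em short}. Given $w$, the vertices $v$ and $v'$ are independent and identically distributed. By the Cauchy--Schwarz inequality, both are short with probability at least $1/K^2$.

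Let $\xi$ be the probability that both are short and $\phi_{vw}(L_s(v))$ meets $\phi_{v'w}(L_s(v'))$. Label each $v\in V$ by a random member of its list. Independently, label each $w\in V'$ by the image of a random member of the list of a random neighbor. Use an arbitrary label when a list is empty. This satisfies an expected fraction of at least $\xi/K^2$ of the edges, so $\xi\le K^2\delta=1/(2K^2)$.

Hence, with probability at least $1/(2K^2)$, both vertices are short and the images of their lists are disjoint. In that case, with probability at least $4^{-K}$, the set $Y$ avoids the first image and contains the second. Then every label used in steps 2 and 3 is outside the corresponding list. So each of the at most $2|\Sigma|$ elements drawn lies in $I_s$ with probability at least $|\Sigma|^{-K}$, independently. Multiplying these bounds gives $\Pr[C\sse I_s]\ge1/q$.
\end{proof}

\section{Conclusion}
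The constant-factor approximation for related machines does not extend to unrelated machines unless $\mathrm{NP}\sse\mathrm{BPP}$. We have not determined the exact order of the best ratio. Our bound is limited to $\log^*m$ because each phase must be very long compared with the inverse probabilities of the one before. Another question is whether a constant factor is possible for restricted assignment, where a job has the same distribution on all its permitted machines. Our ladders rely on these distributions being different.

\begin{thebibliography}{99}

\bibitem{AGIOS26} D.~Alem\'an Espinosa, N.~Garg, S.~Ibrahimpur, N.~Olver and C.~Swamy. Stochastic load balancing with machine reservations. In {\em IPCO}, 2026. arXiv:2607.25183.

\bibitem{ABKU99} Y.~Azar, A.~Broder, A.~Karlin and E.~Upfal. Balanced allocations. {\em SIAM J. Comput.}, 29(1), 1999.

\bibitem{CGHKKKN05} J.~Chuzhoy, S.~Guha, E.~Halperin, S.~Khanna, G.~Kortsarz, R.~Krauthgamer and J.~Naor. Asymmetric $k$-center is $\log^*n$-hard to approximate. {\em J. ACM}, 52(4), 2005.

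\bibitem{CN06} J.~Chuzhoy and J.~Naor. New hardness results for congestion minimization and machine scheduling. {\em J. ACM}, 53(5), 2006.

\bibitem{EGMMZ25} F.~Eberle, A.~Gupta, N.~Megow, B.~Moseley and R.~Zhou. Configuration balancing for stochastic requests. {\em Math. Program.}, 2025. arXiv:2208.13702.

\bibitem{ENS17} A.~Ene, V.~Nagarajan and R.~Saket. Approximation algorithms for stochastic $k$-TSP. In {\em FSTTCS}, 2017.

\bibitem{FHKS02} U.~Feige, M.~Halld\'orsson, G.~Kortsarz and A.~Srinivasan. Approximating the domatic number. {\em SIAM J. Comput.}, 32(1), 2002.

\bibitem{G69} R.~Graham. Bounds on multiprocessing timing anomalies. {\em SIAM J. Appl. Math.}, 17(2), 1969.

\bibitem{GKNS21} A.~Gupta, A.~Kumar, V.~Nagarajan and X.~Shen. Stochastic load balancing on unrelated machines. {\em Math. Oper. Res.}, 46(1), 2021.

\bibitem{GL18} V.~Guruswami and E.~Lee. Strong inapproximability results on balanced rainbow-colorable hypergraphs. {\em Combinatorica}, 38(3), 2018.

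\bibitem{KRT00} J.~Kleinberg, Y.~Rabani and \'E.~Tardos. Allocating bandwidth for bursty connections. {\em SIAM J. Comput.}, 30(1), 2000.

\bibitem{LST90} J.~K.~Lenstra, D.~Shmoys and \'E.~Tardos. Approximation algorithms for scheduling unrelated parallel machines. {\em Math. Program.}, 46, 1990.

\bibitem{LY94} C.~Lund and M.~Yannakakis. On the hardness of approximating minimization problems. {\em J. ACM}, 41(5), 1994.

\bibitem{MRW84} R.~M\"ohring, F.~Radermacher and G.~Weiss. Stochastic scheduling problems I: General strategies. {\em Z. Oper. Res.}, 28, 1984.

\bibitem{M15} D.~Moshkovitz. The projection games conjecture and the NP-hardness of $\ln n$-approximating set-cover. {\em Theory of Computing}, 11, 2015.

\bibitem{MR10} D.~Moshkovitz and R.~Raz. Two-query PCP with subconstant error. {\em J. ACM}, 57(5), 2010.

\end{thebibliography}

\end{document}
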